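\documentclass[letterpaper,10pt,conference,twocolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsthm,amsfonts,amssymb,cite}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\mypar}[1]{{\bf #1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\hb}{\overline{h}}

\title{Compressed Sensing With Side Information:\\
A Short Proof of the $\ell_1$-$\ell_1$ Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bound of Mota, Deligiannis, and Rodrigues on the number of Gaussian measurements that suffice for $\ell_1$-$\ell_1$ minimization. Along each signed coordinate direction, half the objective has slope $-1$, $0$, or~$1$. We show that the Gaussian width of its tangent cone is controlled by the sum of these slopes and the number of negative ones, and both can be read off the data. The proof uses no subdifferentials, polar cones, or estimates of the Gaussian $Q$-function, and it does not sort the coordinates into classes. It also removes the two assumptions of the original theorem and lowers its constant from $7/5$ to~$6/5$.
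\end{abstract}

\section{Introduction}

Let $x^\star\in\R^n$ have $s$ nonzero entries, and let $y=Ax^\star$, where the entries of $A\in\R^{m\times n}$ are i.i.d.\ $\mathcal{N}(0,1/m)$. In Compressed Sensing (CS), one looks for $x^\star$ by minimizing $\|x\|_1$ over the solutions of $Ax=y$. About $2s\log(n/s)$ measurements are enough when $s\ll n$~\cite{CRPW}.

\mypar{CS with side information}
If a vector $w\in\R^n$ resembling $x^\star$ is known, one can solve instead the \emph{$\ell_1$-$\ell_1$ minimization} problem
\begin{equation}\label{Eq:L1L1}
\begin{array}[t]{ll}
\underset{x}{\text{minimize}} & f_1(x):=\|x\|_1+\|x-w\|_1\\
\text{subject to} & Ax=y\,.
\end{array}
\end{equation}
Mota, Deligiannis, and Rodrigues~\cite{MDR} describe the quality of~$w$ by two integers,
\begin{align*}
\hb&:=\big|\{i: x_i^\star(x_i^\star-w_i)>0\}\big|\,,\\
\xi&:=\big|\{i: w_i\neq x_i^\star=0\}\big|-\big|\{i: w_i=x_i^\star\neq0\}\big|\,,
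\end{align*}
and call the indices counted by $\hb$ \emph{bad components}. Their main result~\cite[Thm.~3]{MDR} assumes that $\hb>0$ and that $x_i^\star=w_i=0$ for some~$i$. It bounds the squared Gaussian width of the tangent cone of $f_1$ at $x^\star$, which governs the number of measurements, by
\begin{equation}\label{Eq:Original}
2\hb\log\Big(\frac{n}{s+\xi/2}\Big)+\frac75\Big(s+\frac{\xi}{2}\Big)\,.
\end{equation}
We ask: \textit{Why do only $\hb$ and $s+\xi/2$ appear in~\eqref{Eq:Original}? And can a proof work with these two numbers alone?}

\mypar{Our strategy}
We sum over the $2n$ directions $\pm e_i$ rather than over the $n$ coordinates. A direction contributes an affine function of the slope of $f_1$ along it, plus a fixed extra amount if that slope is negative. So we only need the sum of the slopes, which yields $s+\xi/2$, and the number of negative slopes, which is~$\hb$. One scalar inequality then gives~\eqref{Eq:Original}, with $6/5$ in place of $7/5$. This argument is self-contained. To pass from the width to a recovery guarantee, we use Gordon's theorem, as~\cite{MDR} does.

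\mypar{Related work}
The bound~\eqref{Eq:Original} is proved in~\cite{MDRlong}, as part of an analysis that also allows unequal weights on the two norms. That proof identifies the polar of the tangent cone through the subdifferential, a step that needs $\hb>0$. It then partitions the coordinates by the supports and signs of $x^\star$ and $x^\star-w$, and estimates a Gaussian distance for each class with tail bounds. A separate numerical inequality produces the constant. The same scheme is extended to several side information vectors in~\cite{Luong16}. A shorter argument appears in~\cite{Luong17}, where convexity of the distance leads to an average of sparsities, as in~\eqref{Eq:k} below. It treats the norms separately, however, and so misses the cancellation between them: applied to $f_1$, it puts $s+\xi/2$ rather than $\hb$ in front of the logarithm. For plain $\ell_1$ minimization, the concise account in~\cite{Tropp} gives $2s\log(n/s)+2s$.

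Several of our ingredients are known. Lemma~\ref{Lem:Width} is the weak duality bound of~\cite{Stojnic,CRPW,ALMT}, written for a separable function and proved directly. Splitting a vector into positive and negative parts is the usual device from linear programming. Shifting the Gaussian integral, as we do in Lemma~\ref{Lem:Tail}, is standard (see, e.g., \cite[Ch.~9]{FR}), and our choice of the parameter~$t$ comes from~\cite{CRPW,MDRlong}. What we add is the slope count~\eqref{Eq:Count}--\eqref{Eq:Affine}, which replaces the partition, and Lemma~\ref{Lem:Tail}, which replaces both the tail bounds and the numerical inequality.

\section{Definitions And Geometrical Interpretation}

We write $z_+:=\max\{z,0\}$, and $\|x\|_0$ for the number of nonzero entries of~$x$. For a convex $f:\R^n\to\R$, the \emph{tangent cone} $T_f(x^\star)$ consists of the nonnegative multiples of those $d$ that satisfy $f(x^\star+d)\leq f(x^\star)$. With $g\sim\mathcal{N}(0,I_n)$, the \emph{Gaussian width} of a cone $C$ is
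$$
\omega(C):=\E\,\sup\{g^\top d: d\in C,\ \|d\|_2\leq1\}\,.
$$
Let $\lambda_m$ be the mean Euclidean norm of an $\mathcal{N}(0,I_m)$ vector; it satisfies $\sqrt{m-1}\leq\lambda_m\leq\sqrt m$. The following general result links width and recovery.

\begin{Theorem}[Gordon~\cite{Gordon}; Corollary 3.3 in~\cite{CRPW}]\label{Thm:Gordon}
Let $f:\R^n\to\R$ be convex and suppose $\omega(T_f(x^\star))^2\leq M\leq m-1$. Then $x^\star$ is the only minimizer of $f$ on $\{x:Ax=y\}$ with probability at least
\begin{equation}\label{Eq:Prob}
1-\exp\Big(-\tfrac12\big(\lambda_m-\sqrt M\big)^2\Big)\,.
\end{equation}
\end{Theorem}

\mypar{Slopes}
Let $U:=\{\pm e_1,\ldots,\pm e_n\}$ be the set of signed coordinate directions.

\begin{Definition}[Slope]
The slope of a convex function $f$ along $u\in U$ is
$$
a_u:=\lim_{\epsilon\downarrow0}\frac{f(x^\star+\epsilon u)-f(x^\star)}{\epsilon}\,.
$$
\end{Definition}

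Take, for example, $f=f_1/2$, $x^\star=(0,1)$, and $w=(0,w_2)$, the setting of~\cite[Fig.~1]{MDR}. The slopes along $(e_2,-e_2)$ are $(0,0)$ if $w_2>1$, $(1,0)$ if $w_2=1$, and $(1,-1)$ if $w_2<1$. Only in the last case, that of a bad component, is there a downhill direction. A vector in the tangent cone can use such a direction to pay for uphill motion in any other coordinate. This is why bad components alone carry the logarithm in~\eqref{Eq:Original}.

\mypar{Average sparsity}
The support of $x^\star-w$ arises from that of $x^\star$ by adding the indices with $w_i\neq x_i^\star=0$ and removing those with $w_i=x_i^\star\neq0$. Hence $\|x^\star-w\|_0=s+\xi$, and
\begin{equation}\label{Eq:k}
k:=s+\frac{\xi}{2}=\frac{\|x^\star\|_0+\|x^\star-w\|_0}{2}\,.
\end{equation}
In particular, $0<k\leq n$ unless $x^\star=w=0$.

\section{Bounds On The Gaussian Width}

We state the bounds here and prove them in Section~\ref{Sec:Proofs}.

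\begin{Theorem}[$\ell_1$-$\ell_1$ minimization]\label{Thm:L1L1}
Let $x^\star,w\in\R^n$ be not both zero. Then
\begin{equation}\label{Eq:Main}
\omega\big(T_{f_1}(x^\star)\big)^2\leq M:=2\hb\log\Big(\frac nk\Big)+\frac65k\,.
\end{equation}
Consequently, if $m\geq M+1$, problem~\eqref{Eq:L1L1} has $x^\star$ as its only solution with probability at least~\eqref{Eq:Prob}.
\end{Theorem}

Since $M$ is smaller than~\eqref{Eq:Original}, Theorem~\ref{Thm:L1L1} implies the width bound of~\cite[Thm.~3]{MDR} and covers every $m$ allowed there. Setting $w=0$ gives the bound $2s\log(n/s)+(6/5)s$ for classical CS.

One point of comparison needs care. The success probability is printed in~\cite[Thm.~3]{MDR} as $1-\exp(-\frac12(\lambda_m-m)^2)$. It is meant to come from Theorem~\ref{Thm:Gordon}, which gives~\eqref{Eq:Prob} instead. The printed expression is false, as Section~\ref{Sec:Examples} shows, so we prove the theorem with this correction.

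As a by-product, the same two lemmas handle the $\ell_1$-$\ell_2$ objective $f_2(x):=\|x\|_1+\frac12\|x-w\|_2^2$. Let $I$ be the support of $x^\star$, and put
\begin{gather*}
q:=\big|I\cup\{i:w_i\neq0\}\big|\,,\quad K:=\big|\{i\notin I:|w_i|\geq1\}\big|\,,\\
v:=\sum_{i\in I}\big(\operatorname{sign}(x_i^\star)+x_i^\star-w_i\big)^2+\sum_{i\notin I}\big(|w_i|-1\big)_+^2\,.
\end{gather*}

\begin{Theorem}[$\ell_1$-$\ell_2$ minimization]\label{Thm:L1L2}
If $x^\star\neq0$ and $q-s\leq n-q$, then
$$
\omega\big(T_{f_2}(x^\star)\big)^2\leq 2v\log\Big(\frac nq\Big)+\frac{s+K}{2}+\frac45q\,.
$$
\end{Theorem}

Suppose $|w_i|\leq1$ for all $i\notin I$. Then the hypotheses of~\cite[Thm.~4]{MDR} imply ours, the second sum in $v$ vanishes, and Theorem~\ref{Thm:L1L2} sharpens that result. Otherwise, our $v$ has terms that are absent from the $v$ printed in~\cite{MDR}, and we make no claim about the printed $\ell_1$-$\ell_2$ bound.

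\section{Numerical Examples}\label{Sec:Examples}

\mypar{Number of measurements}
The first experiment in~\cite{MDR} has $n=1000$, $s=70$, $\hb=11$, and $\xi=-42$. Thus $k=49$ and $M\simeq125.2$. Theorem~\ref{Thm:L1L1} applies for $m\geq127$, whereas~\eqref{Eq:Original} leads to $m\geq136$.

\mypar{Probability of success}
Take $n=26$, $m=25$, $x^\star=e_1$, and $w=0$. Then $\hb=k=1$, the quantity~\eqref{Eq:Original} is below~$8$, and all the hypotheses of~\cite[Thm.~3]{MDR} hold. As $\lambda_m\leq5$, the expression printed there would bound the failure probability by $\ee^{-200}$.

By rotation invariance, the null space of $A$ is distributed as the line spanned by $g\sim\mathcal{N}(0,I_{26})$. Suppose $|g_1|\geq1$ and $|g_i|\leq1/25$ for all $i\geq2$. Then $x^\star-g/g_1$ is feasible, differs from $x^\star$, and has $\ell_1$-norm at most~$1$, so recovery fails. This event has probability at least $\frac14\cdot50^{-25}>\ee^{-100}$, which contradicts the printed expression.

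\section{Proofs}\label{Sec:Proofs}

For $\gamma\sim\mathcal{N}(0,1)$ and $t\in\R$, define $\psi(t):=\E\,(\gamma-t)_+^2$. This function is decreasing and, because $\gamma$ is symmetric,
\begin{equation}\label{Eq:Reflect}
\psi(t)+\psi(-t)=\E\,(\gamma-t)^2=1+t^2\,.
\end{equation}
In particular, $\psi(0)=1/2$.

\begin{Lemma}\label{Lem:Width}
Let $f(x)=\sum_i\varphi_i(x_i)$, with each $\varphi_i:\R\to\R$ convex, and let $a_u$ be the slopes of $f$. For every $t\geq0$,
$$
\omega\big(T_f(x^\star)\big)^2\leq\sum_{u\in U}\psi(ta_u)\,.
$$
\end{Lemma}

\begin{proof}
For $d\in\R^n$, put $d_u:=(u^\top d)_+$, so that $d=\sum_ud_uu$ and $\|d\|_2^2=\sum_ud_u^2$. Convexity in each coordinate gives $f(x^\star+d)-f(x^\star)\geq\sum_ua_ud_u$. The right-hand side is positively homogeneous in $d$, and is therefore nonpositive on all of $T_f(x^\star)$. For $d$ in this cone with $\|d\|_2\leq1$, Cauchy--Schwarz and $d_u\geq0$ yield
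$$
g^\top d\leq\sum_u(u^\top g-ta_u)\,d_u\leq\Big(\sum_u(u^\top g-ta_u)_+^2\Big)^{1/2}.
$$
Take the supremum over $d$ and then the expectation. Each $u^\top g$ is $\mathcal{N}(0,1)$, so Jensen's inequality gives the claim.
\end{proof}

\begin{Lemma}\label{Lem:Tail}
For every $t\geq0$, $\;(\ee^{t^2/2}-1)\,\psi(t)\leq1/10$.
\end{Lemma}

\begin{proof}
We use $z\ee^{-z}\leq1/\ee$ twice. With $z=\tau^2$, it gives $1-\ee^{-t^2/2}=\int_0^t\tau\ee^{-\tau^2/2}\,d\tau\leq t/\sqrt{\ee}$. Substituting $\gamma=t+r$ in the definition of $\psi$, and then taking $z=tr$, we get
\begin{align*}
(\ee^{t^2/2}-1)\,\psi(t)
&=\frac{1-\ee^{-t^2/2}}{\sqrt{2\pi}}\int_0^\infty r^2\ee^{-tr}\ee^{-r^2/2}\,dr\\
&\leq\frac{1}{\sqrt{2\pi\ee}}\int_0^\infty\big(tr\,\ee^{-tr}\big)\,r\ee^{-r^2/2}\,dr\\
&\leq\frac{1}{\sqrt{2\pi\ee^3}}<\frac1{10}\,.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:L1L1}]
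Let $a_u$ be the slopes of $f_1/2$, which has the same tangent cone as $f_1$. Along $u=\pm e_i$, each of $|x_i|$ and $|x_i-w_i|$ has slope $\pm1$, so $a_u\in\{-1,0,1\}$. We claim that
\begin{equation}\label{Eq:Count}
\big|\{u:a_u=-1\}\big|=\hb\,,\qquad\sum_{u\in U}a_u=2(n-k)\,.
\end{equation}
Indeed, $a_u=-1$ means that $u$ moves $x_i^\star$ toward both $0$ and~$w_i$. A bad component has exactly one such direction, and the other components have none. Next, the two slopes of an absolute value add up to $2$ at its kink and to $0$ elsewhere. So $\sum_ua_u$ is the number of zeros of $x^\star$ plus the number of zeros of $x^\star-w$, which is $2(n-k)$ by~\eqref{Eq:k}.

By~\eqref{Eq:Reflect}, every $a\in\{-1,0,1\}$ satisfies
\begin{equation}\label{Eq:Affine}
\psi(ta)=t^2\,\mathbf{1}_{\{a=-1\}}+\frac{1-a}{2}+a\,\psi(t)\,.
\end{equation}
Sum~\eqref{Eq:Affine} over the $2n$ directions. Lemma~\ref{Lem:Width} and~\eqref{Eq:Count} give
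$$
\omega\big(T_{f_1}(x^\star)\big)^2\leq\hb\,t^2+k+2(n-k)\,\psi(t)\,.
$$
Choose $t=\sqrt{2\log(n/k)}$. Then $n-k=k(\ee^{t^2/2}-1)$, and Lemma~\ref{Lem:Tail} bounds the last term by $k/5$. This is~\eqref{Eq:Main}. The recovery statement follows from Theorem~\ref{Thm:Gordon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:L1L2}]
Apply Lemma~\ref{Lem:Width} to $f_2$ with $t=\sqrt{2\log(n/q)}$. An index $i\in I$ has slopes $\pm c_i$, where $c_i=\operatorname{sign}(x_i^\star)+x_i^\star-w_i$, and contributes $1+t^2c_i^2$ by~\eqref{Eq:Reflect}. An index $i\notin I$ has slopes $1\pm|w_i|$. By~\eqref{Eq:Reflect} and the monotonicity of $\psi$, it contributes at most $1+t^2(|w_i|-1)^2$ if $|w_i|\geq1$, at most $1/2+\psi(t)$ if $0<|w_i|<1$, and $2\psi(t)$ if $w_i=0$. These cases occur $K$, $L:=q-s-K$, and $n-q$ times, respectively. The total is thus at most
$$
v\,t^2+\frac{s+K+q}{2}+\big(L+2(n-q)\big)\psi(t)\,.
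$$
Since $L\leq n-q=q(\ee^{t^2/2}-1)$, Lemma~\ref{Lem:Tail} bounds the last term by $3q/10$.
\end{proof}

\section{Conclusions}

The $\ell_1$-$\ell_1$ bound of~\cite{MDR} follows from Cauchy--Schwarz, a count of slopes, and the inequality $z\ee^{-z}\leq1/\ee$. The count also explains the two parameters: $\hb$ is the number of downhill coordinate directions, and $s+\xi/2$ is the average sparsity of $x^\star$ and $x^\star-w$. The resulting bound has a smaller constant and holds whenever $x^\star$ and $w$ are not both zero.

\end{document}
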